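\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:}\quad #2\par\smallskip}
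\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Jordan gradings over fields and rings]{Jordan gradings on exceptional Lie algebras over arbitrary fields and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B25; Secondary 17B70, 20G41, 11E72}
\keywords{Jordan grading, exceptional Lie algebra, Galois descent, Dempwolff decomposition}

\begin{abstract}
The Jordan gradings on Lie algebras of exceptional type are classified, up to isomorphism and up to equivalence, over every field and, more generally, over every connected commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Alekseevskii \cite{Alek} found six gradings on the exceptional simple complex Lie algebras ($D_4$ is counted as exceptional) which are induced by the Jordan subgroups of their automorphism groups. In each of them the neutral component is zero and all the other components have the same dimension $d$. Elduque \cite{Eld09} proved that, over an algebraically closed field of characteristic $0$, each of these gradings is determined up to equivalence by the first three columns of Table~\ref{ta}.

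\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\quad$X$\quad\null&\quad$G=\bZ_p^r$\quad\null&\quad$d$\quad\null&\quad$C$\quad\null\\ \hline
$G_2$&$\bZ_2^3$&$2$&$\bZ_2^3$\\ \hline
$F_4$&$\bZ_3^3$&$2$&$\bZ_3^3$\\ \hline
$E_8$&$\bZ_5^3$&$2$&$\bZ_5^3$\\ \hline
$D_4$&$\bZ_2^3$&$4$&$2^{3+6}.S_3$\\ \hline
$E_8$&$\bZ_2^5$&$8$&$2^{5+10}$\\ \hline
$E_6$&$\bZ_3^3$&$3$&$3^{3+3}.2$\\ \hline
\end{tabular}
\medskip
\caption{The six gradings and their graded automorphism groups}\label{ta}
\end{table}

Our aim is to remove all hypotheses on the ground field and on the grading group. Both existence and uniqueness may then fail, and we determine exactly what replaces them.

Let $X$ be one of $G_2,D_4,F_4,E_6,E_7,E_8$, let $H$ be the adjoint Chevalley group of type $X$ over $\bZ$, and let $\frc$ be its Lie algebra. A \emph{Lie algebra of type $X$} over a commutative ring $R$ is one that becomes isomorphic to $\frc\otimes R'$ over some faithfully flat \'etale $R$-algebra $R'$. Over a field of characteristic $\ne2,3$ these are the central simple Lie algebras of type $X$. For $X=G_2$ we assume that $2$ is invertible, because in characteristic $2$ the algebra is the classical algebra $\mathfrak{psl}_4$.

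A grading $\frg=\bigoplus_{\alpha\in G}\frg_\alpha$ on such an algebra by a finite abelian group $G$ will be called a \emph{Jordan grading} if $\frg_0=0$ and all the other components have the same rank $d$. Two graded algebras are \emph{equivalent} if some Lie algebra isomorphism maps components onto components, and \emph{isomorphic} if this can be done preserving degrees.

For each row of the table, consider the corresponding graded complex Lie algebra. Let $C$ be the group of its automorphisms that preserve each component, and $N$ the group of those that permute the components. These groups are finite, with $N/C\cong SL_r(p)$. If $p$ is invertible in $R$, a \emph{primitive $p$-th root of unity} in $R$ means a root of $1+t+\dots+t^{p-1}$.

\begin{maintheorem}
Let $R$ be a connected commutative ring with \'etale fundamental group $\pi$; for instance, any field, with $\pi$ its absolute Galois group.
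\begin{enumerate}
\item If a Lie algebra of type $X$ over $R$ has a Jordan grading, then $(X,G,d)$ is in Table~\ref{ta}. For the pairs $(X,G)$ in the table, every $G$-grading with $\frg_0=0$ is a Jordan grading.
\end{enumerate}
Fix now a row of the table.
\begin{enumerate}
\setcounter{enumi}{1}
\item Some Lie algebra of type $X$ over $R$ has a Jordan grading by $G$ if and only if $p$ is invertible in $R$ and $R$ contains a primitive $p$-th root of unity.
\item In that case, the isomorphism classes of these graded algebras are in bijection with the pairs $(\varepsilon,[\rho])$, where $\varepsilon\in R$ is a primitive $p$-th root of unity and $[\rho]$ is a $C$-conjugacy class of continuous homomorphisms $\rho\colon\pi\to C$.
\item Their equivalence classes are in bijection with the $N$-conjugacy classes of continuous homomorphisms $\pi\to C$.
\end{enumerate}
\end{maintheorem}

The theorem of \cite{Eld09} is the case of (iv) in which $R$ is an algebraically closed field of characteristic $0$, so that $\pi=1$. Over an arbitrary field $\bF$ the classification can be made explicit. The $\bZ_5^3$-gradings on algebras of type $E_8$ are classified up to equivalence by the orbits of $SL_3(5)$ on $(\bF^\times/\bF^{\times5})^3$. The $\bZ_2^5$-gradings (the \emph{Dempwolff decompositions}) are governed by ten square classes subject to five Pl\"ucker relations in the Brauer group, together with five further square classes. Up to equivalence there are exactly four Dempwolff decompositions over $\bR$ and five over any finite field of odd order, and every Lie algebra of type $E_8$ over a number field has one.

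\smallskip

Over algebraically closed fields much was already known. For $p=2$ and characteristic $0$, uniqueness is due to Thompson \cite{Tho} and Hesselink \cite{Hes}, and Draper, Elduque and Kochetov \cite{DEK} have recently classified up to isomorphism the wider class of special pure gradings on $E_6$, $E_7$, $E_8$. For the types $G_2$, $F_4$, $E_6$, $E_8$, the conjugacy of the relevant subgroups in characteristic $\neq p$, and the shapes of $C$ and $N$, are in Griess \cite{Gri} and Cohen, Liebeck, Saxl and Seitz \cite{CLSS}. The latter paper also decides when these normalizers occur in finite groups of Lie type. See \cite{EK13} for the isomorphism problem in types $G_2$ and $F_4$. We claim no novelty for these facts. They are derived again here because descent needs them in a form that is uniform in the characteristic.

Over other fields, the case of $G_2$ in characteristic $\ne2,3$ follows from the gradings on octonion algebras \cite{Eld98}, and the real forms of $G_2$, $F_4$ and $D_4$ are studied in \cite{CDM,EK18}. Rational and integral structures invariant under Jordan subgroups appear in \cite{Tho,KT}, and Garibaldi \cite{Gar} uses torsors under $\bZ/5\times\mu_5\times\mu_5\subset E_8$ to study cohomological invariants. We know of no earlier classification over general fields or rings for $D_4$, $F_4$, $E_6$ or $E_8$, nor of the real Dempwolff decompositions.

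General descent theory only describes the forms of a graded algebra that is already defined over $R$, and does so by cohomology with a possibly nontrivial Galois action. The main point below is to find the exact ring of definition, and a model over it on which the Galois action on the whole of $N$ is trivial. Note that it is the graded algebras that are classified. We decide which ungraded algebras underlie them only in the cases of Section~\ref{se:E8}.

\smallskip

Section~\ref{se:closed} treats algebraically closed fields and Section~\ref{se:C} describes $C$. The Main Theorem is proved in Section~\ref{se:rings}, and the last two sections make it explicit.

\section{Gradings over algebraically closed fields}\label{se:closed}

Let $\Phi$ be the root system of type $X$, with rank $n$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Short roots have squared length $2$, and in the simply laced case all roots are called short. Let $T=\Hom(Q,\mathbb G_m)$ be the standard torus of $H$, with Lie algebra $\frt$, and let $e_\gamma$ ($\gamma\in\Phi$) be the root vectors of a Chevalley basis.

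The first lemma is essentially known (see \cite{St61,KY} for the simple algebras). A proof is included to cover the small characteristics.

\begin{lemma}\label{le:aut}
Over a field, $\ad$ maps $\frc$ bijectively onto its algebra of derivations. Over any ring, $\Aut(H)\to\Aut(\frc)$ is an isomorphism of group schemes. In particular, $\Aut(\frc)$ is smooth.
\end{lemma}

\begin{proof}
As $\Aut(H)$ is smooth, the fibral criterion \cite[17.9.5]{EGA} allows us to work over an algebraically closed field, say of characteristic $\ell$.

The centralizer of the short root vectors is $T$-stable. It meets $\frt$ trivially, because the short roots generate $Q$. It contains no $e_\gamma$, because $[e_\gamma,e_{-\gamma}]\ne0$ and, for long $\gamma$, there is a short $s$ with $[e_\gamma,e_s]=\pm e_{\gamma+s}$. So this centralizer, and hence the center, is zero. The span of the short root vectors is normalized by $\frt$ and by the long root vectors, so a derivation that kills it is zero.

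Let $\delta$ be a derivation of $T$-weight $\lambda\in Q$. For $h\in\frt$ we have $\lambda(h)\delta=[\ad h,\delta]=-\ad\delta(h)$. Thus either $\delta$ is inner, or $\lambda\in\ell Q$ and $\delta(\frt)=0$. Assume the latter.

If $\lambda=0$, subtract some $\ad h$ so that $\delta$ kills the simple root vectors. A positive short root $s$ which is not simple is the sum of a simple root $\gamma$ and a positive short root, and $[e_\gamma,e_{s-\gamma}]$ is $\pm e_s$, or possibly $\pm2e_s$ in type $G_2$. By induction $\delta(e_s)=0$. Also $\delta(e_{-s})=0$, since $0\ne[e_s,e_{-s}]\in\frt$. Hence $\delta=0$.

If $\lambda\ne0$ and $\delta(e_s)\ne0$ for a short root $s$, then $s+\lambda$ is a root, so $\ell|s|\le|\lambda|<3|s|$. Hence $\ell=2$ and $X\ne G_2$. Then $|\lambda|\le(1+\sqrt2)|s|$, so $\mu=\lambda/2$ is a short root. As $|s+2\mu|^2=(5+2(s,\mu))|s|^2$, we get $\lambda=-2s$. So $\delta$ kills all the other short root vectors, and $e_s$ is a bracket of two of them, a contradiction. Hence $\delta=0$ again.

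Therefore all derivations are inner, and $\Aut(\frc)$ is smooth with identity component $H$. Each of its elements acts on $H$ by conjugation, and is the differential of this automorphism of $H$.
\end{proof}

\begin{theorem}\label{th:closed}
Let $k$ be an algebraically closed field. Part \textup{(i)} of the Main Theorem holds over $k$, and for each row of Table~\ref{ta}:
\begin{enumerate}
\item Jordan gradings exist if and only if $\chr k\ne p$, and they are then all equivalent.
\item They are classified up to isomorphism by an invariant $\varepsilon\in k$, whose values are the $p-1$ primitive $p$-th roots of unity.
\item Every equivalence between them induces an automorphism of $G$, and the self-equivalences induce exactly $SL(G)$.
\item The group of graded automorphisms has the order shown in the table.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\frg=\frc\otimes k$. In this proof, $C$ and $N$ denote the groups of graded automorphisms and of self-equivalences over $k$.

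\step{1}{The group $G$ and the tori $T_\alpha$.}

Take a $G$-grading which is Jordan, or which has $\frg_0=0$ and $(X,G)$ in the table. If $\chr k$ divides $|G|$, some homomorphism $\chi\colon G\to(k,+)$ does not vanish on the support. The map acting as $\chi(\alpha)$ on $\frg_\alpha$ is a nonzero derivation of degree $0$. By Lemma~\ref{le:aut} it lies in $\ad\frg_0=0$, which is absurd.

So $|G|$ is invertible in $k$, and the components are the eigenspaces of $A=\Hom(G,k^\times)$. For $\alpha\ne0$ let $B_\alpha=\{a\in A:a(\alpha)=1\}$, and let $T_\alpha$ be the identity component of the centralizer of $B_\alpha$ in $H$. It is reductive, with Lie algebra $\frg_{[\alpha]}=\bigoplus_{\beta\in\langle\alpha\rangle}\frg_\beta$ \cite[A.8.10, A.8.12]{CGP}. A generator of the cyclic group $A/B_\alpha$ acts on $T_\alpha$ with finitely many fixed points, since $\frg_0=0$. A connected linear algebraic group with such an automorphism is solvable \cite[10.12]{St68}. So $T_\alpha$ is a torus and $\dim\frg_{[\alpha]}\le n$ (compare \cite[3.6]{Hes}).

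For a Jordan grading this gives $d(m-1)\le n$ whenever $G$ has an element of order $m$. Also $\dim\frg=d(|G|-1)$. Apart from those in the table, the pairs $(d,|G|)$ with $d\le n$ are:
\begin{gather*}
G_2\colon(1,15);\qquad D_4\colon(1,29),(2,15);\qquad F_4\colon(1,53),(4,14);\\
E_6\colon(1,79),(2,40),(6,14);\qquad E_7\colon(1,134),(7,20);\qquad E_8\colon(1,249),(4,63).
\end{gather*}
Each of them violates the inequality when $m$ is the largest prime factor of $|G|$. In the six remaining cases $d(p-1)=n$, so $G$ has no element of order $p^2$ and is elementary.

Conversely, let $(X,G)$ be in the table and $\frg_0=0$. The number of subgroups of order $p$ in $G$ is $(\dim\frg)/n$, so every $T_\alpha$ is a maximal torus. An element $\sigma\in A\setminus B_\alpha$ acts on its cocharacter lattice with order $p$. It has no nonzero fixed vector there, as a primitive one would give a nonzero element of $\frg_0$. So its characteristic polynomial is $(1+t+\dots+t^{p-1})^d$, and $\dim\frg_\alpha=d$. This proves part (i) of the Main Theorem over $k$.

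\step{2}{A normal form for $A$.}

Fix $\alpha\ne0$, put $B=B_\alpha$, and conjugate so that $T_\alpha=T$. Since $T$ is its own centralizer in $\Aut(H)$, we have $B\subset T$. Let $w\in\Aut\Phi$ be the image of $\sigma$. If $p=2$, then $w=-1$. If $p$ is odd, then $w\in W$. By Carter's tables \cite{Car}, the elements of $W$ with the above characteristic polynomial form one conjugacy class, with centralizers of order $72$, $648$, $600$ for $F_4$, $E_6$, $E_8$ respectively.

Put $V=Q/(1-w)Q\cong\bF_p^d$. The fixed group of $w$ in $T$ is $M=\Hom(V,\mu_p)$, and $B=\Hom(V/K,\mu_p)$ for a subspace $K$ of codimension $r-1$. Thus $V/K=G/\langle\alpha\rangle$. As the fixed space of $B$ is $\frt$, the subspace $K$ contains the class of no root. Let us find all such subspaces, as is done in \cite{Hes,DEK} for $p=2$. The map $1-w$ multiplies squared lengths by $4$ if $p=2$, by $3$ if $p=3$, and by more than $1$ if $p=5$.

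In the first three rows $d=r-1$, so $K=0$. By the remark on lengths, $(1-w)Q$ indeed contains no root.

In the last three rows, two distinct roots which are congruent modulo $(1-w)Q$ have inner product $-2$ if $p=2$, and at most $-1$ if $p=3$. So at most $p$ roots lie in one class, and
\begin{equation}\label{eq:orbit}
\text{the roots congruent to a given root form its $\langle w\rangle$-orbit.}
\end{equation}
For $D_4$ and $E_6$ the roots thus occupy $12$ of the $16$ classes, and $24$ of the $27$ classes. The lattice $(1-w)P\subset Q$ has minimal squared length $4$, so it accounts for the other classes. Hence $K=(1-w)P/(1-w)Q$.

For $E_8$ and $p=2$, the roots give the $120$ nonsingular vectors of the quadratic form $\frac12(x,x)$ on $V$, and $W$ maps onto $O(V)$. So $K$ is any of the $270$ totally singular subspaces of dimension $4$, and these are conjugate under $W$ by Witt's theorem.

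In all cases $(w,K)$ is unique up to conjugation. The endomorphism $t\mapsto t\,w(t)^{-1}$ of $T$ is surjective, so all the lifts of $w$ to the normalizer of $T$ are $T$-conjugate. Hence $A=B\times\langle\sigma\rangle$ is unique up to conjugation, and $GL(G)$ acts transitively, by relabeling, on the isomorphism classes of Jordan gradings.

\step{3}{Existence.}

Let $\widetilde W$ be the group of automorphisms of $\frc$ over $\bZ$ that normalize $T$. It is an extension of $\Aut\Phi$ by $T(\bZ)=\Hom(Q,\pm1)$. Let $\Omega$ be the centralizer of $w$ in $\Aut\Phi$. We claim that
\begin{equation}\label{eq:lift}
\parbox{0.8\textwidth}{$w$ has a lift $\sigma\in\widetilde W$ of order $p$, and every element of $\Omega$ has a lift in $\widetilde W$ that commutes with $\sigma$.}
\end{equation}
For odd $p$, a lift of order $p$ exists because $T(\bZ)$ is a $2$-group. Any lift of an element of $\Omega$ can be corrected to commute with it, because $1-w$ is bijective on $T(\bZ)$. For $p=2$, take the Chevalley involution $e_\gamma\mapsto-e_{-\gamma}$. An element of $\widetilde W$ over $x\in\Aut\Phi$ acts by $e_\gamma\mapsto c_\gamma e_{x\gamma}$, with signs satisfying $c_\gamma c_{-\gamma}=1$, so it commutes with $\sigma$.

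Now let $\chr k\ne p$, and take $K$ as in Step 2. The group $\Hom(V/K,\mu_p)\times\langle\sigma\rangle\cong\bZ_p^r$ has fixed space $\frt^w=0$. By Step 1 it defines a Jordan grading.

\step{4}{The group $N/C$ and the invariant $\varepsilon$.}

For $b\in B$ there is $t\in T$ with $t\sigma t^{-1}=b\sigma$, and $t$ centralizes $B$. As $\alpha$ is arbitrary, $N\cap H$ induces all the transvections of $A$, and hence all of $SL(G)$. So there are at most $p-1$ isomorphism classes.

Since $SL(G)$ is transitive on linearly independent pairs and $\frg$ is not abelian, $[\frg_\alpha,\frg_\beta]\ne0$ for all independent $\alpha,\beta$. So the permutation $f$ of $G$ induced by an equivalence (with $f(0)=0$) is additive on independent pairs. For dependent $\alpha,\beta\neq0$, expand $f(\alpha+\beta+\eta)$ in two ways, with $\eta\notin\langle\alpha\rangle$. This shows that $f\in GL(G)$.

For $p=2$ put $\varepsilon=-1$. For odd $p$ we use the form studied by Reeder \cite{Ree}:
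\[
\psi_w(x,y)=\sum_{j=1}^{p-1}j\,(x,w^jy)=-p\,\bigl(x,(1-w)^{-1}y\bigr)\pmod p .
\]
The first expression shows that it is alternating and that $\psi_{w^c}=c^{-1}\psi_w$. The second shows that its radical in $Q$ is $Q\cap(1-w)Q^*$, where $Q^*$ is the dual lattice. For $F_4$ and $E_8$ the index $[Q^*:Q]$ is prime to $p$, and for $E_6$ we have $Q^*=P$. So in all three cases $\psi_w$ induces a nondegenerate form on $V/K=G/\langle\alpha\rangle$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the standard basis of $G$, and take $\alpha=\alpha_3$. For a primitive $p$-th root of unity $\zeta$, choose $\sigma$ with $\sigma(\alpha_3)=\zeta$, which determines $w$. Put
\begin{equation}\label{eq:eps}
\varepsilon=\zeta^{\psi_w(\alpha_1,\alpha_2)}.
\end{equation}
Changing $\zeta$ to $\zeta^c$ changes $w$ to $w^c$, so $\varepsilon$ does not depend on $\zeta$. It is therefore an isomorphism invariant. Relabeling by the matrices $\operatorname{diag}(c,1,1)$ produces all $p-1$ primitive roots. Hence there are exactly $p-1$ classes, $\varepsilon$ separates them, and $N/C=SL(G)$.

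\step{5}{The order of $C$.}

The centralizer of $\sigma$ in the normalizer of $T$ in $\Aut(H)$ is an extension of $\Omega$ by $M$. Let $\Omega_K$ be the stabilizer of $K$ in $\Omega$. Its preimage consists of the elements of $N$ that fix $\sigma$ and normalize $B$, since these elements normalize $T=T_\alpha$. By Step 4 this preimage induces exactly $SL(B)$ on $B$. Therefore
\begin{equation}\label{eq:C}
C/M\cong U:=\ker\bigl(\Omega_K\to GL(V/K)\bigr),\qquad |C|=\frac{p^d\,|\Omega_K|}{|SL_{r-1}(p)|}.
\end{equation}
In the order of the table, $|\Omega_K|$ is $12$, $72$, $600$, $1152$, $|W(E_8)|/270$, $1296$. So $|C|$ is $2^3$, $3^3$, $5^3$, $6\cdot2^9$, $2^{15}$, $2\cdot3^6$.
\end{proof}

\begin{remark}
The invariant $\varepsilon$ is analogous to the Chern--Simons invariant of a commuting triple in a compact Lie group \cite{BFM}.
\end{remark}

\section{The groups of graded automorphisms}\label{se:C}

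In this section $k=\bC$. The shapes of the groups $C$ are known \cite{Alek,Gri,CLSS}, but we shall need explicit relations. Let $C_0=C\cap H$. The group $A$ is central in $C$, and it lies in $C_0$ because $w\in W$.

\begin{theorem}\label{th:C}
The center of $C$ is $A$. In the first three rows $C=A$. In the last three rows $C/C_0\cong\Out(H)$ and $C_0/A$ is elementary abelian. For a suitable basis $a_1,\dots,a_r$ of $A$, a basis of $C_0/A$ is represented by the following elements of order $p$:
\begin{enumerate}
\item for $D_4$, elements $u_i,v_i$ $(1\le i\le3)$, with $[u_i,v_j]=a_m$ if $\{i,j,m\}=\{1,2,3\}$;
\item for $E_6$, elements $u_1,u_2,u_3$, with $[u_1,u_2]=a_3$, $[u_2,u_3]=a_1$, $[u_3,u_1]=a_2$;
\item for $E_8$, elements $u_{ij}$ $(1\le i<j\le5)$, with $[u_{ij},u_{kl}]=a_m$ if $\{i,j,k,l,m\}=\{1,\dots,5\}$.
\end{enumerate}
All other pairs of these elements commute. In case \textup{(iii)} there are $N$-equivariant identifications $C/A=\ext2G$ and $A=\ext4G$, under which the commutator is the exterior product.
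\end{theorem}

\begin{proof}
The first three rows follow from the order of $C$. In the others, write $M_\alpha$ for the subgroup $M$ of $T_\alpha$. It is an elementary abelian normal subgroup of $C$.

\step{1}{$C/C_0\cong\Out(H)$, and $C_0$ is not abelian.}

The group $\Omega_K$, and hence $N$, maps onto $\Out(H)$. Also $N=C(N\cap H)$ by Step 4 above. This gives the first claim.

If $x\in\Omega$ acts trivially on $V$, then by \eqref{eq:orbit} every root lies in one of the mutually orthogonal spaces $\ker(x-w^j)$. As $\Phi$ is irreducible, $x\in\langle w\rangle$. So the centralizer of $M_\alpha$ in $C$ is $M_\alpha A$, and its order $p^{d+1}$ is less than $|C_0|$.

\step{2}{The types $D_4$ and $E_6$.}

Let $Z=\Hom(P/Q,\bC^\times)$ be the center of the simply connected cover of $H$. Commutators of lifts to this cover define an $N$-equivariant homomorphism $\kappa\colon C_0\to\Hom(A,Z)\cong G\otimes Z$.

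For $t\in M_\alpha$, the map $\kappa(t)$ is trivial on $B_\alpha$, and its value on $\sigma$ is the character $\lambda\mapsto t(\lambda-w^{-1}\lambda)$ of $P$. Since $K=(1-w)P/(1-w)Q$, it follows that $\kappa$ maps $M_\alpha$ onto $\alpha\otimes Z$, with kernel $B_\alpha$. Letting $\alpha$ vary, we see that $\kappa$ is surjective and trivial on $A$. By comparing orders, $C_0/A\cong G\otimes Z$.

For fixed $x,y\in Z$, the commutator $[\alpha\otimes x,\beta\otimes y]\in A$ is bilinear in $(\alpha,\beta)$. It is alternating, because $M_\alpha$ is abelian, and it is equivariant under $N\cap H$. By Schur's Lemma it equals $f(x,y)\,\alpha\wedge\beta$, where $\ext2G$ is identified with $A$ and $f$ is a bilinear form on $Z$. This form is nonzero by Step 1. It is invariant under $\Out(H)$, because $C$ centralizes $A$. For $D_4$, it must therefore be the symplectic form on $Z\cong\bF_2^2$.

Taking representatives in the groups $M_{\alpha_i}$, for a basis $\alpha_i$ of $G$, gives (i) and (ii). The relations show that $C_0$ has center $A$. So has $C$, because $\Out(H)$ acts faithfully on $G\otimes Z$.

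\step{3}{The type $E_8$.}

The inner product identifies $M_\alpha$ with $V$, and $B_\alpha$ with $K^\perp=K$. So $M_\alpha/B_\alpha=V/K=G/\langle\alpha\rangle$. Let $u(\alpha,\beta)\in C/A$ be the element given by $\beta+\langle\alpha\rangle$, and put $u(0,\beta)=1$. The map $u$ is $N$-equivariant and additive in $\beta$, and $u(\alpha,\alpha)=1$. By \eqref{eq:C}, $C$ acts trivially on $V/K$, so the values of $u$ are central in $C/A$.

We claim that $u(\alpha,\beta)=u(\beta,\alpha)$ for independent $\alpha,\beta$. Take a root $\gamma$ of $T_\alpha$ in the class $\beta+\langle\alpha\rangle$. The subalgebra $\frs\cong\mathfrak{sl}_2$ generated by $e_{\pm\gamma}$ is $A$-stable, with one-dimensional components of degrees $\alpha$, $\beta$, $\alpha+\beta$. The central involution $z=\gamma^\vee(-1)$ of the corresponding subgroup $SL_2$ represents $u(\alpha,\beta)$.

A nonzero $y\in\frs_\beta$ is semisimple, so it is $SL_2$-conjugate to a multiple of the coroot of $\gamma$. Its centralizer in $\frg$ is thus the sum of $\bC y$ and the centralizer of $\frs$. In particular, the Cartan subalgebra $\frg_\beta$ normalizes $\frs$. So $\frs$ is also generated by two opposite root spaces of $T_\beta$. Their sum is $[y,\frs]=\frs_\alpha\oplus\frs_{\alpha+\beta}$, so $z$ also represents $u(\beta,\alpha)$.

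Hence $u$ induces a nonzero equivariant homomorphism from $\ext2G$ to the center of $C/A$. Since $\ext2G$ is an irreducible $SL(G)$-module and $|C/A|=2^{10}$, this is an isomorphism onto $C/A$.

The commutator $[u(\alpha,\beta),u(\alpha',\beta')]$ is multilinear. It vanishes when two arguments coincide, by the symmetry of $u$ and because $M_\alpha$ is abelian. So it defines an equivariant map $\ext4G\to A$. This map is nonzero by Step 1, and hence it is the natural isomorphism. Taking $u_{ij}\in M_{\alpha_i}$ over $u(\alpha_i,\alpha_j)$ gives (iii), and the relations show that the center is $A$.
\end{proof}

\section{Gradings over commutative rings}\label{se:rings}

Fix a row of the table, and let $\Lambda=\bZ[1/p,\zeta]\subset\bC$ with $\zeta=e^{2\pi i/p}$.

Consider two $G$-graded Lie algebras of type $X$ over a $\Lambda$-algebra. By Lemma~\ref{le:aut}, the scheme of ungraded isomorphisms between them is smooth and affine. The graded isomorphisms are the fixed points in it of the finite group $A=\Hom(G,\mu_p)$, whose order is invertible. Such a fixed point scheme is smooth \cite[A.8.10]{CGP}. For Jordan gradings its fibres are finite, by Theorem~\ref{th:closed}. Thus:
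\begin{equation}\label{eq:etale}
\text{the scheme of isomorphisms between two Jordan gradings is \'etale.}
\end{equation}

\begin{theorem}\label{th:model}
There is a Lie algebra $\calL$ of type $X$ over $\Lambda$, with a Jordan grading by $G$, such that:
\begin{enumerate}
\item its fibre at any geometric point $\varphi\colon\Lambda\to k$ has invariant $\varphi(\zeta)$;
\item its group schemes $\mathbf C$ of graded automorphisms and $\mathbf N$ of self-equivalences are the constant groups $C$ and $N$.
\end{enumerate}
\end{theorem}

\begin{proof}\leavevmode

\step{1}{The model.}

Take $w$, $K$ and $\sigma$ as in \eqref{eq:lift}, and let $B=\Hom(V/K,\mu_p)\subset T(\Lambda)$. The group $A=B\times\langle\sigma\rangle$ acts on $\frc\otimes\Lambda$.

For odd $p$ put $\calL=\frc\otimes\Lambda$. For $p=2$ put $\calL=\frc^+\oplus i\frc^-\subset\frc\otimes\Lambda[i]$, where $\frc^\pm$ are the eigenspaces of $\sigma$ in $\frc\otimes\Lambda$. This is the fixed algebra of the composite of $\sigma$ with complex conjugation, and $\calL\otimes\bR$ is the compact real form. Both $\widetilde W$ and the elements $t\in T(\Lambda[i])$ with $t^4=1$ commute with this composite, so they act on $\calL$.

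The eigenspaces of $A$ give a grading on $\calL$ by the character group of $A$, which is a Jordan grading on every geometric fibre. Identify this group with $G$. For odd $p$, do it so that $\alpha_3$ is trivial on $B$, $\alpha_3(\sigma)=\zeta$ and $\psi_w(\alpha_1,\alpha_2)=1$. Then \eqref{eq:eps} gives (i).

\step{2}{$\mathbf C$ is constant.}

Consider the group generated by $M=\Hom(V,\mu_p)\subset T(\Lambda)$ and by the lifts, given by \eqref{eq:lift}, of the elements of $U$. It is a subgroup of $\mathbf C(\Lambda)$ and an extension of $U$ by $M$. By \eqref{eq:C} it maps bijectively onto each geometric fibre of $\mathbf C$. By \eqref{eq:etale}, $\mathbf C$ is therefore constant.

\step{3}{$\mathbf N$ is constant.}

By Theorem~\ref{th:closed} and \eqref{eq:etale}, $\mathbf N$ is a disjoint union of $\mathbf C$-torsors indexed by $S=SL(A)$. So it is finite \'etale over the normal domain $\Lambda$. It is then enough to show that each $\tau\in\operatorname{Gal}(\overline\bQ/\bQ(\zeta))$ acts trivially on $N=\mathbf N(\overline\bQ)$.

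Now $\tau$ acts trivially on $C$ and on $N/C=S$. Hence $g\mapsto\tau(g)g^{-1}$ defines a $1$-cocycle $\theta$ of $S$ with values in the center of $C$, which is $A$ by Theorem~\ref{th:C}.

Let $S_0=B\rtimes SL(B)$ be the subgroup of $S$ that preserves $B$ and acts trivially on $A/B$. We claim that its elements lift to $\mathbf N(\Lambda)$. Those of $SL(B)$ are induced by the lifts of $\Omega_K$ in \eqref{eq:lift}. The transvection $\sigma\mapsto b\sigma$ is induced by some $t\in T$ with $t\,w(t)^{-1}=b$, and such a $t$ is killed by $(1-w)^2$. If $p$ is odd, then $(1-w)^2$ divides $p$ in $\bZ[w]\cong\bZ[\zeta]$, so $t^p=1$ and $t\in T(\Lambda)$. If $p=2$, then $t^4=1$, and $t$ acts on $\calL$ by Step 1. This proves the claim.

So $\theta$ vanishes on $S_0$. As $S_0$ contains a Sylow $p$-subgroup of $S$, the restriction $H^1(S,A)\to H^1(S_0,A)$ is injective. Hence $\theta$ is the coboundary of some $a\in A$, and $a$ is fixed by $S_0$. The transvections force $a\in B$, and then $SL(B)$ forces $a=1$, since $\dim B\ge2$. Thus $\theta$ is trivial.
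\end{proof}

\begin{proof}[Proof of the Main Theorem]
The components of a grading are finitely generated projective modules, of constant rank since $R$ is connected. So (i) follows from Theorem~\ref{th:closed} at one geometric point. A primitive $p$-th root of unity in $R$, with $p$ invertible, is the same thing as a homomorphism $\varphi\colon\Lambda\to R$. Given one, $\calL_\varphi=\calL\otimes_\varphi R$ has a Jordan grading.

Conversely, let $\frg$ have a Jordan grading by $G$. By Theorem~\ref{th:closed}, no residue field of $R$ has characteristic $p$. So $p$ is invertible, and $R'=R\otimes\Lambda$ is finite \'etale over $R$. Let $I$ be the $R'$-scheme of graded isomorphisms $\calL\otimes_\Lambda R'\to\frg\otimes_RR'$. By \eqref{eq:etale}, its image $Y$ in $\Spec R'$ is open.

By Theorems~\ref{th:closed}(ii) and~\ref{th:model}(i), every geometric point of $\Spec R$ has exactly one lift to $Y$. The \'etale morphism $Y\to\Spec R$ is thus an isomorphism. Its inverse gives a homomorphism $\varphi\colon\Lambda\to R$, and this proves (ii). Moreover, $\varphi$ is the only homomorphism for which $\frg$ is \'etale locally isomorphic to $\calL_\varphi$ as a graded algebra. Put $\varepsilon=\varphi(\zeta)$.

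By descent, the graded forms of $\calL_\varphi$ are classified by the $\mathbf C$-torsors over $R$. Since $\mathbf C$ is constant and $R$ is connected, these correspond to the conjugacy classes of continuous homomorphisms $\pi\to C$. This is (iii).

The primitive $p$-th roots of unity in the connected ring $R$ are powers of any one of them, and they remain distinct at a geometric point. So, after relabeling, we may assume that all our gradings have the same $\varepsilon$. By Theorem~\ref{th:closed}(iii), an equivalence between two of them then induces an element of $SL(G)$. It is thus the same thing as an isomorphism between the induced $\mathbf N$-torsors. Since $\mathbf N$ is constant, (iv) follows.
\end{proof}

\begin{remark}
The subgroup $A\cong\mu_5\times\mu_5\times\bZ/5$ of $E_8$ constructed above is defined over $\bQ$. Nevertheless, by (ii), no Lie algebra of type $E_8$ over $\bQ$, over $\bR$, or over $\bF_q$ with $q\not\equiv1\pmod5$ has a $\bZ_5^3$-grading with $\frg_0=0$.
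\end{remark}

\section{Parameters over a field}

Let $\bF$ be a field containing a primitive $p$-th root of unity (so $\chr\bF\ne p$), and fix $\varphi\colon\Lambda\to\bF$. Kummer theory identifies $\Hom(\pi,\mu_p)$ with $\bF^\times/\bF^{\times p}$.

For the first three rows, and $c=(c_1,c_2,c_3)\in(\bF^\times)^3$, let $\calL_\varphi(c)$ be the graded space $\calL_\varphi$ with the new bracket
\[
[x,y]_c=\prod_{i=1}^3c_i^{\lfloor(m_i+n_i)/p\rfloor}\,[x,y].
\]
Here $x$ and $y$ have degrees $(m_1,m_2,m_3)$ and $(n_1,n_2,n_3)$, with $0\le m_i,n_i<p$.

\begin{theorem}
In the first three rows, every Lie algebra over $\bF$ with a Jordan grading is isomorphic to some $\calL_\varphi(c)$, for a unique $\varphi$ and a unique class of $c$ in $(\bF^\times/\bF^{\times p})^3$. For fixed $\varphi$, the algebras $\calL_\varphi(c)$ and $\calL_\varphi(c')$ are equivalent if and only if these classes lie in the same orbit of $SL_3(p)$.
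\end{theorem}

\begin{proof}
Here $C=A$, and $N$ acts on it through $SL_3(p)$. The twist of $\calL_\varphi$ by the Kummer homomorphism attached to $c$ is obtained by multiplying the component of degree $(m_1,m_2,m_3)$ by $\prod_i(\sqrt[p]{c_i})^{m_i}$. This is $\calL_\varphi(c)$, and the Main Theorem applies.
\end{proof}

In the last three rows, the algebra attached to $\rho$ is of inner type if and only if $\rho(\pi)\subset C_0$, which is automatic for $E_8$. Such a $\rho$ induces a homomorphism $\pi\to C_0/A$. By Theorem~\ref{th:C}, this is a family of classes in $\bF^\times/\bF^{\times p}$, which we write $b_i$, $c_i$ or $b_{ij}$ according to the generators $u_i$, $v_i$ or $u_{ij}$. Let $\{b,c\}$ be the Brauer class of the symbol algebra of degree $p$.

\begin{theorem}
The families arising from homomorphisms $\pi\to C_0$ are exactly those that satisfy
\begin{align*}
D_4\colon&\quad \{b_i,c_j\}+\{b_j,c_i\}=0&&(i<j),\\
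E_6\colon&\quad \{b_i,b_j\}=0&&(i<j),\\
E_8\colon&\quad \{b_{ij},b_{kl}\}+\{b_{ik},b_{jl}\}+\{b_{il},b_{jk}\}=0&&(i<j<k<l).
\end{align*}
The group $(\bF^\times/\bF^{\times p})^r$ acts simply transitively on the homomorphisms with a given family.

For $E_8$, the element $b=\sum\alpha_i\wedge\alpha_j\otimes b_{ij}$ is an isomorphism invariant of the graded algebra. The group
\[
\bigl(\ext4G\otimes\bF^\times/\bF^{\times2}\bigr)\big/\bigl(\ext2G\wedge b\bigr)
\]
acts simply transitively on the isomorphism classes with a given invariant $b$.
\end{theorem}

\begin{proof}
Order the generators in Theorem~\ref{th:C}, and lift $x\in C_0/A$ to $\prod_uu^{x_u}$. As the generators have order $p$, the cocycle of the central extension is $(x,y)\mapsto\prod_{u>v}[u,v]^{x_uy_v}$.

A homomorphism $\pi\to C_0/A$ lifts if and only if this cocycle pulls back to zero in $H^2(\pi,A)$. Its $a_m$-component is a sum of cup products of Kummer classes, one for each pair of generators with commutator $a_m^{\pm1}$. These cup products are the symbols, so we obtain the stated relations. Any two lifts differ by a unique element of $\Hom(\pi,A)$.

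Finally, for $E_8$, conjugation by an element over $x\in\ext2G$ fixes $b$ and multiplies a lift by $x\wedge b$.
\end{proof}

\section{$\bZ_2^5$-gradings on $E_8$ over particular fields}\label{se:E8}

\begin{theorem}
The Jordan gradings by $\bZ_2^5$ on Lie algebras of type $E_8$ satisfy:
\begin{enumerate}
\item Over a finite field of odd order there are $5$ up to equivalence and $1520$ up to isomorphism.
\item On the compact real form, on $E_{8(-24)}$ and on the split real form there are, respectively, $1$, $1$ and $2$ up to equivalence, and $1$, $155$ and $496$ up to isomorphism.
\item Every Lie algebra of type $E_8$ over a number field has one.
\end{enumerate}
\end{theorem}

\begin{proof}\leavevmode

\step{1}{The conjugacy classes in $C$.}

Call the dimension of the fixed subalgebra of an involution its \emph{type}. A nonzero vector of $V=M_\alpha$ has type $136$ if it is nonsingular, and type $120$ otherwise. Every lift of $-1$ to the normalizer of $T_\alpha$ has type $120$.

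The group $SL(G)$ has two orbits of nonzero elements on $C/A=\ext2G$: the $155$ decomposable bivectors and the $868$ bivectors of rank $4$. By Theorem~\ref{th:C}, the $C$-class of an element $z$ over a bivector $x$ is $z\,(x\wedge\ext2G)$.

Over $x=0$ there are $32$ classes of $C$. They form two classes of $N$: the identity, and $31$ involutions of type $120$.

If $x$ has rank $4$, then $x\wedge\ext2G=A$, so the coset over $x$ is one $C$-class. For $x=\alpha_1\wedge\alpha_2+\alpha_3\wedge\alpha_4$ it contains $u_{12}u_{34}$, which has order $4$. These $868$ classes form one $N$-class.

If $x=\alpha\wedge\beta$, then $x\wedge\ext2G=B_\alpha\cap B_\beta$ has order $8$. So the coset $zA$ over $x$ splits into four $C$-classes, all consisting of involutions. Take $z\in M_\alpha$ given by a root $\gamma$. The elements of $zB_\alpha$ are the vectors $\gamma+y$ with $y\in K$, and exactly $8$ of them are nonsingular. The other elements of $zA$ are lifts of $-1$. So exactly one of the four classes has type $136$, and it is fixed by the stabilizer of $x$ in $N$. This stabilizer acts affinely on the four classes, with linear part $GL_2(2)$, so it is transitive on the other three. We get one $N$-class of type $136$, made of $155$ classes of $C$, and one of type $120$, made of $465$.

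\step{2}{Finite fields and $\bR$.}

For a finite field $\pi=\widehat\bZ$, so $\rho$ is given by an arbitrary element of $C$. Step 1 gives five $N$-classes and $32+868+620=1520$ classes of $C$.

Over $\bR$, $\rho$ is given by an element $z\in C$ with $z^2=1$. Since $\calL\otimes\bR$ is compact, its twist has Cartan involution $z$. It is compact if $z=1$, it is $E_{8(-24)}$ if $z$ has type $136$, and it is split if $z$ has type $120$. Now (ii) follows from Step 1.

\step{3}{Number fields.}

Let $\frg$ be of type $E_8$ over a number field $\bF$. The subgroup $M_\alpha\cong\{\pm1\}^8$ of $C$ contains involutions of both types. So for each real place $v$ there is $z_v\in M_\alpha$ that defines the real form $\frg\otimes\bF_v$. By weak approximation in $(\bF^\times)^8$, some $\rho\colon\pi\to M_\alpha$ maps complex conjugation at each $v$ to $z_v$. The twist of $\calL\otimes\bF$ by $\rho$ is then isomorphic to $\frg$ at every real place.

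By the Hasse principle of Kneser, Harder and Chernousov \cite[Theorem 6.6]{PR}, the map $H^1(\bF,E_8)\to\prod_{v\text{ real}}H^1(\bF_v,E_8)$ is bijective. So this twist is isomorphic to $\frg$.
\end{proof}

\end{document}
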